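\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\Gr}{\mathcal G}
\newcommand{\En}{\mathcal E}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\capa}{\operatorname{Cap}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1} (#2)\textbf{:}}

\title[The Harnack inequality for the GPME on graphs]{The generalized porous medium equation on graphs: a characterization of the Harnack inequality}
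\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all pairs of a graph with controlled weights and an increasing nonlinearity for which the generalized porous medium equation satisfies the intrinsic parabolic Harnack inequality. It holds if and only if it holds for the heat equation and the lower growth index of the nonlinearity exceeds $(1-\beta/N)_+$, where $\beta$ is the walk dimension and $N$ is the volume exponent. No differentiability, convexity or upper growth bound is required of the nonlinearity. In particular, one pair of constants works for all convex nonlinearities.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns nonnegative solutions of the \emph{generalized porous medium equation}
\begin{equation}\tag{GPME}\label{GPME}
\partial_tu(t,x)+\Delta\Phi u(t,x)=0 .
\end{equation}
Here $\Phi u=\phi\circ u$, and $\phi$ is a \emph{nonlinearity}, that is, an increasing homeomorphism of $\R$ with $\phi(0)=0$. The powers $\phi(s)=s|s|^{m-1}$ give the porous medium equation ($m>1$), the heat equation ($m=1$) and the fast diffusion equation ($m<1$).

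Bianchi, Setti and Wojciechowski \cite{BSW} solved the Cauchy problem for the \eqref{GPME} with nonnegative $\ell^1$ data, for every graph and every nonlinearity. Later work treats $m$-accretivity \cite{BKSW}, uniqueness and conservation of mass \cite{BHSW1,BHSW2} and, for powers, smoothing and extinction \cite{BHSW1,SZ}. Much less is known about the pointwise size of solutions, especially from below.

For the heat equation this question is settled by the parabolic Harnack inequality. Grigor'yan \cite{Gri} and Saloff-Coste \cite{SC} on manifolds, and Delmotte \cite{Del} on graphs, showed that it is equivalent to volume doubling together with the Poincar\'e inequality. Grigor'yan and Telcs \cite{GT} and Barlow and Bass \cite{BB} extended the theory to graphs, such as fractal graphs, on which time scales like distance to a power $\beta\ge2$.

For powers on $\R^n$ an intrinsic Harnack inequality holds when $m>(1-2/n)_+$, by DiBenedetto \cite{DiB} and DiBenedetto and Kwong \cite{DK}; see also \cite{DGV}. The theory of Dahlberg and Kenig \cite{DaKe} covers nonlinearities with two-sided bounds on $s\phi'(s)/\phi(s)$. The result closest to ours is due to Elenius \cite{El}, who builds on \cite{EK}. For slow diffusion equations of power type on metric spaces with a doubling measure, it shows that the intrinsic Harnack inequality is equivalent to a Poincar\'e inequality. Whether the Harnack inequality implies doubling is left open there. On graphs, Kr\"ass and Zacher \cite{KZ} obtained Harnack estimates for $m>1$ on finite graphs under curvature-dimension conditions. As they point out, their method gives no Harnack inequality on $\Z$.

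We characterize the Harnack inequality on graphs for the full class of nonlinearities of \cite{BSW}. The graphs are those of the linear theory. Thus $G=(X,w,\kappa,\mu)$ is infinite and connected, the killing term $\kappa$ vanishes, $\mu(x)=\sum_yw(x,y)$, and the weights are \emph{controlled}: for some $p_0>0$,
\begin{equation}\tag{$p_0$}\label{p0}
w(x,y)\ge p_0\,\mu(x)\qquad\text{whenever }w(x,y)>0 .
\end{equation}
The Laplacian is $\Delta h(x)=\mu(x)^{-1}\sum_yw(x,y)(h(x)-h(y))$. We write $d$ for the graph distance, $B(x,r)=\{y\mid d(x,y)<r\}$ and $V(x,r)=\mu(B(x,r))$. We fix $\beta\ge2$. The time scale of the equation at the level $k>0$ is
\[
\tau(k)=k/\phi(k).
\]

\begin{definition}[Harnack inequality]
We say that $\mathrm H(\phi,\beta)$ holds if there are $C,\Theta\ge2$ with the following property. Let $x\in X$, $R\ge1$, $k>0$ and $T=\Theta R^\beta\tau(k)$. Then every nonnegative solution of the \eqref{GPME} on $[0,4T]\times B(x,CR)$ satisfies
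\begin{equation}\label{H}
\max_{[T,2T]\times B(x,R)}u\ge Ck\quad\Longrightarrow\quad\min_{[3T,4T]\times B(x,R)}u\ge k/C .
\end{equation}
\end{definition}

For $\phi=\id$ this is the usual parabolic Harnack inequality. For powers, the choice $k=u(T,x)/C$ gives DiBenedetto's form
\[
u(T,x)\le C^2\min_{B(x,R)}u(3T,\cdot),\qquad T=\Theta R^\beta\big(C/u(T,x)\big)^{m-1}.
\]

The geometric conditions are the following, each for all $x\in X$ and $r\ge1$.
\begin{enumerate}[leftmargin=4.5em]
\item[\textbf{(VD)}] $V(x,2r)\le CV(x,r)$.
\item[\textbf{(EHI)}] $\max_{B(x,r)}h\le C\min_{B(x,r)}h$ if $h\ge0$ is harmonic in $B(x,2r)$.
\item[\textbf{(E$_\beta$)}] The mean exit time from $B(x,r)$ of the random walk started at $x$ lies between $cr^\beta$ and $Cr^\beta$.
\end{enumerate}
The \emph{lower index} of $\phi$ and the \emph{volume exponent} of $G$ are
\begin{align*}
m(\phi)&=\sup\{m\ge0\mid \exists c>0:\ \phi(\varrho s)\ge c\varrho^m\phi(s)\text{ for all }s>0,\ \varrho\ge1\},\\
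N(G)&=\inf\{N>0\mid \exists C:\ V(x,\varrho r)\le C\varrho^NV(x,r)\text{ for all }x\in X,\ r>0,\ \varrho\ge1\}.
\end{align*}
Our first main result is the characterization.

\begin{theorem}\label{thm1}
Let $\phi$ be any nonlinearity, and consider the condition
\begin{equation}\label{index}
m(\phi)>\Big(1-\frac{\beta}{N(G)}\Big)_+ .
\end{equation}
The following are equivalent:
\begin{enumerate}[(a)]
\item $\mathrm H(\phi,\beta)$ holds;
\item $\mathrm H(\id,\beta)$ and \eqref{index} hold;
\item \textup{(VD)}, \textup{(EHI)}, \textup{(E$_\beta$)} and \eqref{index} hold.
\end{enumerate}
In this case the constants in $\mathrm H(\phi,\beta)$ depend on $\phi$ only through a pair $c_0>0$, $m>(1-\beta/N(G))_+$ such that
\begin{equation}\label{lower}
\phi(\varrho s)\ge c_0\varrho^m\phi(s)\qquad\text{for all }s>0,\ \varrho\ge1 .
\end{equation}
\end{theorem}

Condition \eqref{lower} allows $\phi$ to grow arbitrarily fast, to be almost flat on some intervals and almost vertical on others, and to switch between slow and fast diffusion infinitely often. Every $\phi$ that is convex on $[0,\infty)$ satisfies it with $c_0=m=1$. So the constants are the same for all powers $m\ge1$, including the mesa limit $m\to\infty$.

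For $\beta=2$, by \cite{Del,GT}, the geometric conditions amount to volume doubling and the Poincar\'e inequality. On $\Z^n$, for example, $\mathrm H(\phi,2)$ holds exactly when $m(\phi)>(1-2/n)_+$. Volume doubling is a conclusion of the theorem, which answers the question of \cite{El} in the present setting. Letting the mesh tend to zero gives a Harnack inequality on $\R^n$ that also appears to be new in this generality (Corollary~\ref{cor:Rn}).

The second main result contains the two estimates behind the Harnack inequality. We write $\av h_{x,r}$ for the $\mu$-average of $h$ over $B(x,r)$.

\begin{theorem}\label{thm2}
Assume \textup{(c)} of Theorem~\ref{thm1}. Let $x\in X$, $R\ge1$, $k>0$ and $u\ge0$.
\begin{enumerate}[(i)]
\item Let $u$ be a solution on $[0,t]\times B(x,R)$ with $t\ge\theta R^\beta\tau(k)$, $\theta>0$. If $\av{u(s)}_{x,R}\le k$ for all $s\in[0,t]$, then $u(t,x)\le C_\theta k$.
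\item There are $C,\Theta\ge2$ such that the following holds with $T=\Theta R^\beta\tau(k)$. Let $u$ be a solution on $[0,t]\times B(x,CR)$ with $t\in[T,4T]$. If $\av{u(0)}_{x,R}\ge Ck$, then $u(t)\ge k/2$ on $B(x,R)$.
\end{enumerate}
The constants depend only on $G$, $\beta$, $c_0$, $m$ and, in \textup{(i)}, on $\theta$.
\end{theorem}

For a general $\phi$ there is no scaling and no Aronson--B\'enilan estimate. Moreover, the two terms of the energy inequality measure unrelated quantities, so the usual iterations do not close. We use two devices instead. The first is the envelope $\max_t\int_0^t(\Phi u-b)\,ds$, which satisfies an elliptic inequality not involving $\phi$. It is suggested by the odometer of the divisible sandpile \cite{LP}. The second is a touching argument that uses time integrals of $\Phi u$ to find a good time at every spatial scale. Combined with an iteration in the style of Kilpel\"ainen and Mal\'y \cite{KM}, they give a De Giorgi lemma whose constants do not depend on the nonlinearity at all.

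The remaining sections contain the following.
\begin{itemize}
\item Section~\ref{sec:pre} fixes the notation and lists the linear estimates that we need.
\item Section~\ref{sec:univ} proves the estimates that are valid for every nonlinearity.
\item Section~\ref{sec:proofs} proves the two theorems and ends with two applications.
\end{itemize}
The linear estimates are proved in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
When the center is understood we write $B_r$, $V(r)$ and $\av h_r$. We put $\int h\,d\mu=\sum_yh(y)\mu(y)$ and
\[
\En_r(h)=\frac1{2V(r)}\sum_{y,y'\in B_r}w(y,y')(h(y)-h(y'))^2 .
\]
For finite $D\subset X$, let $\Gr_Dh$ be the function that vanishes outside $D$ and has Laplacian $h$ in $D$. The kernel $g_D$ of $\Gr_D$ with respect to $\mu$ is symmetric, and $E_D=\Gr_D1$ is the mean exit time. The letters $c,C$ denote positive constants that may change from line to line. We often use that $\tau(\varrho k)\le\varrho\tau(k)$ for $\varrho\ge1$.

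\subsection{Solutions}
Let $I$ be a compact interval, $D$ a finite set and $\gamma$ a nonlinearity. A \emph{solution} (\emph{subsolution}) for $\gamma$ on $I\times D$ is a function $z\colon I\times X\to\R$, continuous in time and Lipschitz in time at the nodes of $D$, such that $f=\gamma(z)$ satisfies $\partial_tz+\Delta f=0$ ($\le0$) in $D$ at almost every time. For $b\in\R$, direct computation gives Kato's identity
\begin{equation}\label{kato}
\one_{\{f(y)>b\}}\Delta f(y)-\Delta(f-b)_+(y)=\frac1{\mu(y)}{\sum_{y'}}^{*}w(y,y')\,|f(y')-b|\ \ge0,
\end{equation}
where the sum is over those $y'$ for which exactly one of $f(y),f(y')$ exceeds $b$. Hence
\[
z_a=(z-a)_+
\]
is a subsolution for $\gamma(a+\cdot)-\gamma(a)$, and the corresponding $f$ is $f_a=(f-\gamma(a))_+$. If $z$ is a solution, then likewise $(a-z)_+$ is a subsolution for $\gamma(a)-\gamma(a-\cdot)$.

Applying \eqref{kato} to a difference and summing over $D$ gives the comparison principle. Together with Peano's theorem it gives a unique global solution for given initial values and continuous exterior values. The \emph{Dirichlet solution} $v$ in $D$ with datum $v_0\ge0$ is the solution for $\phi$ that vanishes outside $D$. It satisfies $0\le v\le\max v_0$, the quantity $\int(v(t)-a)_+d\mu$ is nonincreasing for $a\ge0$, and
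\begin{equation}\label{dir}
\int_0^t\Phi v\,ds=\Gr_D(v_0-v(t)).
\end{equation}

\subsection{Linear estimates}
Assume (VD), (EHI) and (E$_\beta$). By \cite{GT}, under \eqref{p0} these conditions are equivalent to the parabolic Harnack inequality with exponent $\beta$ for the random walk. By \cite{BB}, that inequality implies the Poincar\'e inequality
\begin{equation}\label{PI}
\av{(h-\av h_r)^2}_r\le Cr^\beta\En_{2r}(h).
\end{equation}
This is the only external result used in the proofs of the two theorems. Fix $N>\max\{N(G),\beta\}$ and put $\nu=\beta/N\in(0,1)$.

\begin{lemma}\label{lin}
There are $\alpha,\sigma_0\in(0,1)$ such that the following hold for every center and every $r\ge1$.
\begin{enumerate}[label=\textup{(L\arabic*)}]
\item\label{L1} $E_{B_r}\le Cr^\beta$, and $E_{B_r}\ge cr^\beta$ on $B_{r/2}$. If $h\ge0$, then $\av{\Gr_{B_r}h}_r\le Cr^\beta\av h_r$.
\item\label{L2} $g_{B_{5r}}\ge cr^\beta/V(r)$ on $B_r\times B_r$.
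\item\label{L3} If $0\le h\le M$ and $R\ge r$, then $\Gr_{B_R}h\le Cr^\beta\big(M+(R/r)^N\av h_R\big)$. In particular, $\av h_R\le\eps M$ implies $\Gr_{B_R}h\le C\eps^\nu MR^\beta$.
\item\label{L4} Let $h\ge0$ satisfy $|\Delta h|\le M$ in $B_{2r}$, and put $S=\min_{B_r}h+Mr^\beta$. Then $h\le CS$ on $B_r$, and $|h(y)-h(y')|\le CS(d(y,y')/r)^\alpha$ on $B_{r/2}$.
\item\label{L5} If $\av{\one_{\{h\ne0\}}}_{2r}\le\sigma\le\sigma_0$, then $\av{h^2}_r\le C\sigma^\nu r^\beta\En_{2r}(h)$.
\item\label{L6} There is $\eta_r\colon X\to[0,1]$, equal to $1$ on $B_r$, such that $\eta_r$ and $\Delta\eta_r$ vanish outside $B_{2r}$, $\Delta\eta_r\ge-Cr^{-\beta}$ and $\int|\Delta\eta_r|\,d\mu\le Cr^{-\beta}V(r)$.
\end{enumerate}
\end{lemma}

\section{Estimates independent of the nonlinearity}\label{sec:univ}

In this section $G$ satisfies (VD), (EHI) and (E$_\beta$), $\gamma$ is an arbitrary nonlinearity, $f=\gamma(z)$, $I=[t_0,t_1]$ and $r\ge1$. \emph{No constant depends on $\gamma$ or on $I$.} The \emph{flux} and the \emph{excess} of a nonnegative subsolution are
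\[
F_r(z;I)=r^{-\beta}\int_I\av f_r\,dt,\qquad A_r(z;I)=\av{z(t_0)}_r+F_r(z;I).
\]
We omit $I$ when it is clear. Since $z/M$ is a subsolution for $\gamma(M\cdot)/M$, a bound $z\le M$ can always be normalized to $M=1$.

\subsection{Energy estimates}
Let $z$ be a subsolution on $I\times B_{2r}$ and set
\[
\mathcal N_r(b)=\frac1{V(r)}\sum_{y,y'\in B_r}w(y,y')(f(y)-f(y'))\one_{\{f(y')<b<f(y)\}} .
\]
Multiply \eqref{kato} by $\eta_r$, sum by parts and integrate in time. This gives
\begin{equation}\label{level}
\frac1{V(r)}\int\eta_r\big(z_a(t_1)-z_a(t_0)\big)d\mu+\int_I\mathcal N_r(\gamma(a))\,dt\le CF_{2r}(z_a).
\end{equation}
If $z\ge0$, then $\int_0^b\mathcal N_r(b')\,db'\ge\En_r(f\wedge b)$. Therefore
\begin{equation}\label{energy}
\max_{t\in I}\av{z(t)}_r\le CA_{2r}(z),\qquad\int_I\En_r(f\wedge b)\,dt\le CbA_{2r}(z).
\end{equation}
The same computation applies without the time variable. If $W,h\ge0$ and $\Delta W\le h$ in $B_{2r}$, then
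\begin{equation}\label{ellenergy}
\En_r(W\wedge b)\le Cb\big(\av h_{2r}+r^{-\beta}\av W_{2r}\big).
\end{equation}

The next lemma is a version of Moser's logarithmic estimate \cite{Mo}.

\begin{lemma}\label{log}
Let $u\ge0$ be a solution for $\phi$ on $I\times B_{4r}$. Let $0<\lambda'<\lambda$ and $Q=\log(\phi(\lambda)/\phi(\lambda'))$, and put $P(t,a)=\frac1{aV(2r)}\int\eta_{2r}(u(t)\wedge a)\,d\mu\in[0,C]$. Then
\[
\frac1{|I|}\int_I\av{\one_{\{u\ge\lambda\}}}_r\av{\one_{\{u\le\lambda'\}}}_r\,dt\le\frac CQ\Big(1+\frac{r^\beta\max_{[\lambda',\lambda]}\tau}{|I|}\big(P(t_1,\lambda')-P(t_0,\lambda)\big)_+\Big).
\]
\end{lemma}

\begin{proof}
Let $a\in[\lambda',\lambda]$ and $b=\phi(a)$. The function $P$ is nonincreasing in $a$, so \eqref{level} applied to $-u$ gives, with $f=\Phi u$,
\[
\int_I\mathcal N_{2r}(b)\,dt\le a\big(P(t_1,\lambda')-P(t_0,\lambda)\big)_++Cb|I|r^{-\beta}.
\]
Integrate against $db/b^2$. Let $h$ be $\log\Phi u$ truncated to $[\log\phi(\lambda'),\log\phi(\lambda)]$. Since $(b_1-b_2)^2/(b_1b_2)\ge\log^2(b_1/b_2)$, the left side becomes at least $\int_I\En_{2r}(h)\,dt$. The variance of $h$ on $B_r$ is at least $Q^2\av{\one_{\{u\ge\lambda\}}}_r\av{\one_{\{u\le\lambda'\}}}_r$, and \eqref{PI} concludes the proof.
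\end{proof}

\subsection{The envelope and the decay of the flux}

\begin{lemma}\label{env}
Let $z\ge0$, $a>0$, $b=\gamma(a)$ and $U(t)=\int_{t_0}^tf\,ds$.
\begin{enumerate}[(i)]
\item If $z$ is a subsolution on $I\times B_{4r}$, then
\[
F_r(z)\le b|I|r^{-\beta}+C\big(A_{4r}(z)/a\big)^{\nu/2}A_{4r}(z_a).
\]
\item If $z$ is a solution on $I\times B_{2r}$, then
\[
\int\eta_r\big(a\one_{\{U(t_1)>b|I|\}}-z(t_1)\big)d\mu\le Cb|I|r^{-\beta}V(r).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W=\max_{t\in I}\big(U(t)-b(t-t_0)\big)\ge0$. Suppose that $W(y)>0$ at a node $y$ of the ball, and let $t>t_0$ attain the maximum at $y$. Then $f(t,y)\ge b$, so $z(t,y)\ge a$. The function $W-U(t)$ has a minimum at $y$, so $\Delta W(y)\le\Delta U(t,y)\le z(t_0,y)-a$. Where $W=0$ we have $\Delta W\le0$. Thus, in the ball,
\begin{equation}\label{W}
\Delta W\le(z(t_0)-a)\one_{\{W>0\}} .
\end{equation}

(ii) Here $\Delta U(t_1)=z(t_0)-z(t_1)$, so $a\one_{\{W>0\}}-z(t_1)\le\Delta(U(t_1)-W)$. Multiply by $\eta_r$ and use $0\le U(t_1)-W\le b|I|$.

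(i) Multiplying \eqref{W} by $\eta_{2r}$ gives $\av{\one_{\{W>0\}}}_{2r}\le\sigma:=CA_{4r}(z)/a$. Put $\omega=r^\beta A_{4r}(z_a)$. Since $U(t_1)\le b|I|+W$, it suffices to show $\av W_r\le C\sigma^{\nu/2}\omega$. From $W\le\int_If_a\,dt$ we get $\av W_{4r}\le C\omega$, so we may assume $\sigma\le\sigma_0$.

For $s>0$ let $h=(W\wedge2s-s)_+$. By \eqref{W} and \eqref{ellenergy}, $r^\beta\En_{2r}(h)\le Cs\omega$. The support of $h$ has density at most $\min\{\sigma,C\omega/s\}$ in $B_{2r}$. Hence \ref{L5} gives
\[
\av{\one_{\{W>2s\}}}_r\le C\sigma^{\nu/2}(\omega/s)^{1+\nu/2}.
\]
Integrate this over $s\ge\omega$, and use the bound $C\sigma$ for $s<\omega$.
\end{proof}

\begin{proposition}[Decay of the flux]\label{gain}
Let $\delta\in(0,1)$, and let $z\ge0$ be a subsolution on $I\times B_{16r}$ with $z\le M$ there. With $A=A_{16r}(z)$,
\[
F_r(z_{\delta M})\le C_\delta(A/M)^{\nu^2/4}A .
\]
\end{proposition}

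\begin{proof}
Let $M=1$. In this proof constants may depend on $\delta$. We may assume that $A$ is positive and small, and we put $\xi=A^\nu$.

\emph{Choice of a level.} For $i\in\Z$ define $a_i$ and $\ell_i$ by
\[
\gamma(a_i)-\gamma(\delta/2)=2^i\big(\gamma(\delta)-\gamma(\delta/2)\big),\qquad\ell_i=(a_{i+1}\wedge1)-(a_i\wedge1).
\]
Then $\sum_{i<0}\ell_i=\delta/2$, while $\sum_{i<0}2^{i/2}<5/2$. So there is a largest $n<0$ with $\ell_n\ge2^{n/2}\delta/8$. Put $a=a_n$, $\ell=\ell_n$ and $b=\gamma(a+\ell)-\gamma(a)=\gamma(a)-\gamma(\delta/2)$. The maximality of $n$ and the bound $\ell_i\le1$ give
\[
a+\ell\ge2\delta/3,\qquad\ell_{n+j}\le(8/\delta)2^{j/2}\ell\quad(j\ge0).
\]

\emph{Choice of a partition.} By \eqref{energy}, the set $\{z>\delta/2\}$ has density at most $CA$ in $B_{8r}$ at all times. Applying \ref{L5} and \eqref{energy} to $f_{\delta/2}\wedge2^jb$, we get
\[
\int_I\av{\one_{\{z\ge a_{n+j}\}}}_{4r}\,dt\le\frac{C\xi Ar^\beta}{2^jb}.
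\]
Since $z_a\le\sum_{j\ge0}\ell_{n+j}\one_{\{z\ge a_{n+j}\}}$, it follows that
\[
\int_I\av{z_a}_{4r}\,dt\le CA\,t_*,\qquad\text{where }t_*=\xi r^\beta\ell/b .
\]
Cut $I$ at the times $t_0+s+it_*$, $i\ge0$. For each piece $J$ put $A_J=A_{4r}(z_a;J)$. Averaging over $s\in(0,t_*)$, we find a choice of $s$ with $\sum_JA_J\le CA$. So it is enough to prove
\begin{equation}\label{piece}
F_r(z_\delta;J)\le C\xi^{\nu/4}A_J .
\end{equation}

\emph{Estimate on one piece.} We may assume that $p=\xi^{-1/2}A_J$ is positive. Suppose first that $p\le\ell$. Divide $[a,a+\ell]$ into $\lfloor\ell/p\rfloor$ equal intervals. On one of them, say $[\lambda',\lambda]$, the increment of $\gamma$ is at most $2pb/\ell$. Lemma~\ref{env}(i) for $z_{\lambda'}$ at the level $\lambda-\lambda'\ge p$ gives
\[
F_r(z_{\lambda'};J)\le2p\xi+C(A_J/p)^{\nu/2}A_J\le C\xi^{\nu/4}A_J .
\]
Suppose now that $p>\ell$. We apply the same lemma to $z_{\delta/2}$ at the level $a+\ell-\delta/2\ge\delta/6$. Since $A_{4r}(z;J)\le CA$ by \eqref{energy}, we obtain
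\[
F_r(z_{\delta/2};J)\le2\xi\ell+CA^{\nu/2}A_J\le C\xi^{1/2}A_J .
\]
In both cases the truncation level is below $\delta$, so \eqref{piece} follows.
\end{proof}

\subsection{Clocks and a De Giorgi lemma}
To iterate Proposition~\ref{gain} we also need, at each scale, a time at which the mass is small. These times must occur in the right order. The next definition provides them. It involves a constant $\eps_0\in(0,1)$, depending only on $G$, $\beta$ and $N$, which is fixed in the proof of Proposition~\ref{clock}.

\begin{definition}[Clock]
Let $\Lambda\ge1$ and $Z\subset I\times X$. A \emph{$\Lambda$-clock} for $Z$ on $I\times B(x,R)$ is a continuous function $\chi$ on that set such that
\begin{enumerate}[label=(C\arabic*)]
\item $\chi(t_0,\cdot)=0$ and $\chi(t_1,x)\ge2$;
\item $|\chi(t,y)-\chi(t,y')|\le\Lambda(d(y,y')/R)^\alpha$;
\item if $y\in B(x,R/2)$, $1\le r\le R/8$, $s<t$ and $\chi(t,y)-\chi(s,y)\ge\Lambda(r/R)^\alpha$, then $\av{\one_Z}_{y,r}\le\eps_0$ at some time in $[s,t]$.
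\end{enumerate}
\end{definition}

\begin{proposition}\label{clock}
For $\delta\in(0,1)$ and $\Lambda\ge1$ there is $\eps>0$ with the following property. Let $R\ge1/\eps$ and $a\ge0$. Let $z\ge0$ be a subsolution on $I\times B(x,R)$ with $z\le M$ there and $F_R(z)\le\eps M$. If $\{z>a\}$ has a $\Lambda$-clock on $I\times B(x,R)$, then $z(t_1,x)\le a+\delta M$.
\end{proposition}

\begin{proof}
Let $M=1$ and suppose that $z(t_1,x)>a+\delta$. Since $\chi\wedge2$ is again a clock, we may assume $\chi\le2$. Let $(t^*,x^*)$ maximize $z+\chi-2d(x,\cdot)/R$ on $I\times B(x,R)$, and let $z^*,\chi^*$ be the values of $z,\chi$ there. The maximum exceeds $a+\delta+2$. Hence $z^*>a+\delta$, $\chi^*>1$ and $x^*\in B(x,R/2)$. From now on balls are centered at $x^*$.

Fix $q\le1/16$ with $q^\alpha\le1/2$, define $r_0$ by $(\Lambda+2)(r_0/R)^\alpha=\delta/4$, and put
\[
r_j=q^jr_0,\qquad\omega_j=2^{-j}\delta,\qquad\lambda_j=z^*-\omega_j>a .
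\]
Then $r_j\le R/12$ and $(\Lambda+2)(r_j/R)^\alpha\le\omega_j/4$. Let $s_j$ be the last time before $t^*$ with $\chi(s_j,x^*)=\chi^*-\omega_j/2$. By maximality and (C2),
\[
z\le z^*+\omega_j,\quad\text{that is,}\quad z_{\lambda_j}\le2\omega_j\qquad\text{on }[s_j,t^*]\times B_{r_j}.
\]
We consider only those $j$ with $r_j\ge2$. They include $j=0$ if $\eps$ is small. By (C3) there is $s_j'\in[s_j,s_{j+1}]$ with $\av{z_{\lambda_j}(s_j')}_{r_j}\le2\eps_0\omega_j$. We claim that
\begin{equation}\label{ind}
A_{r_j}(z_{\lambda_j};[s_j',t^*])\le3\eps_0\omega_j .
\end{equation}
For $j=0$ this holds if $\eps$ is small. Assume it for $j$, and let $r_{j+1}\ge2$. Apply Proposition~\ref{gain} to $z_{\lambda_j}$ with radius $r_j/16$, bound $2\omega_j$, and $1/4$ in place of $\delta$. It gives
\[
F_{r_{j+1}}(z_{\lambda_{j+1}};[s_j',t^*])\le C\eps_0^{1+\nu^2/4}\omega_j ,
\]
with $C$ independent of $\delta$ and $\Lambda$. If $\eps_0$ is small, this is at most $\eps_0\omega_{j+1}$. Since $s_{j+1}'\ge s_j'$, we obtain \eqref{ind} for $j+1$.

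For the last $j$ we have $r_j<2/q$. Then \eqref{energy} and \eqref{ind} give $\omega_j=z_{\lambda_j}(t^*,x^*)\le C\eps_0\omega_j$. This is false if $\eps_0$ is small.
\end{proof}

\begin{corollary}[De Giorgi lemma]\label{DG}
For $\delta\in(0,1)$ there is $\eps>0$ with the following property. Let $R\ge1/\eps$, and let $z\ge0$ be a subsolution on $I\times B(x,R)$ with $z\le M$ there. If
\[
A_R(z)\le\eps M\qquad\text{and}\qquad|I|\gamma(a)\ge\delta MR^\beta,
\]
then $z(t_1,x)\le a+\delta M$.
\end{corollary}

\begin{proof}
Let $M=1$, $I=[0,T]$ and $U(t)=\int_0^tf\,ds$. On $B_R$ the function $h(t)=z(0)-z(t)-\Delta U(t)$ is nonnegative and nondecreasing in $t$. Multiplying it by $\eta_{R/2}$ shows that $\av h_{R/2}\le C\eps$. Hence $Y=U+\Gr_{B_{R/2}}h\ge0$ satisfies
\[
Y(t)-Y(s)\ge\int_s^tf\,ds',\qquad|\Delta Y|\le1\ \text{ in }B_{R/2},\qquad\av Y_{R/2}\le C\eps R^\beta .
\]
By \ref{L4}, $|Y(t,y)-Y(t,y')|\le CR^\beta(d(y,y')/R)^\alpha$ on $B_{R/8}$. Averaging over $B_{\varrho R}$ with $\varrho\le1/8$ gives $Y(T,x)\le C(\eps\varrho^{-N}+\varrho^\alpha)R^\beta$. So for small $\eps$ the function
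\[
\chi=\frac{4t}T-\frac{4Y}{\eps_0\delta R^\beta}
\]
satisfies (C1) on $I\times B_{R/8}$. It satisfies (C2) with constant $\Lambda/2$, for some $\Lambda$ independent of $\eps$.

Under the hypothesis of (C3) we then have $\chi(t,\cdot)\ge\chi(s,\cdot)$ on $B(y,r)$. So on this ball
\[
\int_s^tf\,ds'\le\eps_0\delta R^\beta(t-s)/T\le\eps_0\gamma(a)(t-s).
\]
Chebyshev's inequality gives (C3) for $\{z>a\}$, and Proposition~\ref{clock} applies.
\end{proof}

\section{The Harnack inequality}\label{sec:proofs}

\subsection{Proofs of the main theorems}\mbox{}

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm2}.}
Since $m>(1-\beta/N(G))_+$, we can choose the exponent $N>\max\{N(G),\beta\}$ so that
\begin{equation}\label{super}
1-m<\beta/N .
\end{equation}
Constants now also depend on $c_0$ and $m$. Replacing $u(t)$ by $u(\tau(k)t)/k$ and $\phi$ by $\phi(k\cdot)/\phi(k)$ preserves \eqref{lower}. So we may assume $k=\phi(1)=1$ when convenient.

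Step I proves (i). Step II converts mass into a level set of positive density. Step III gives a pointwise lower bound when mass is present at all times. Steps IV and V give one when some high level diffuses much faster than the level $k$. Step VI shows that one of these two situations always occurs. All solutions below are nonnegative.

\step{I}{The upper bound}
Let $k=\phi(1)=1$. The hypothesis gives $u\le CR^N$ on $[0,t]\times B_R$, so we may assume $R\ge2$. For $K\ge1$ put
\[
T'=\min\{t,R^\beta/\phi(K)\},\qquad I=[t-T',t],\qquad U=\int_I\Phi u\,ds .
\]
By Lemma~\ref{env}(ii) with $a=K$, the set $\{U>R^\beta\}$ has density at most $C/K$ in $B_{R/2}$. Fix $K$ so that this is at most $1/2$.

The function $h=U+\Gr_{B_R}(u(t)-u(t-T'))$ is harmonic in $B_R$ and equals $U$ outside, so $h\ge0$. Averaging it over $\{U\le R^\beta\}\cap B_{R/2}$ and using \ref{L1} gives $\min_{B_{R/2}}h\le CR^\beta$. By (EHI),
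\[
U\le CR^\beta+\Gr_{B_R}u(t-T')\qquad\text{on }B_{R/2}.
\]
Let $B(y,r)\subset B_{R/2}$ with $1\le r\le R$. By \ref{L3},
\[
\Gr_{B_R}\one_{B(y,r)}\le Cr^\beta(R/r)^NV(y,r)/V(x,R).
\]
The symmetry of $\Gr_{B_R}$ then gives $\av U_{y,r}\le Cr^\beta(R/r)^N$. So the excess of $u$ on $B(y,r)$ is at most $C(R/r)^N$ on every subinterval of $I$.

By \eqref{super} there are $p\in(0,1/N)$ and $p'>0$ with $m-p'>1-\beta p$. To a point $(s,y)$ with $u(s,y)=M$ we attach the cylinder
\[
[s-M^{-p'}T',s]\times B(y,r),\qquad r=M^{-p}R .
\]
Suppose that $u(t,x)$ is large. Start at $(t,x)$, and move to a point of the current cylinder at which $u>2M$ as long as there is one. The sizes decrease geometrically, so all cylinders lie in $I\times B_{R/2}$. The process stops because $u$ is bounded.

In the last cylinder $u\le2M$, the radius is $r\ge cM^{1/N-p}$, and the excess is at most $CM^{pN}=o(M)$. By \eqref{lower},
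\[
M^{-p'}T'\phi(M/4)\ge c\min\{\theta,1\}M^{m-p'}R^\beta\ge Mr^\beta
\]
if $M$ is large. Corollary~\ref{DG} with bound $2M$, $\delta=1/4$ and $a=M/4$ now gives $M\le3M/4$. This contradiction proves (i).

\step{II}{From mass to density}
\emph{There are $\sigma,\theta_0\in(0,1)$ with the following property. Let $R\ge1$, let $u$ be a solution on $[0,t]\times B_{8R}$ with $\av{u(0)}_R\ge\lambda$, and put $s=\theta_0R^\beta\tau(\lambda)$. If $t\le s$, then $\av{u(t)}_{2R}\ge\sigma\lambda$. If $t=s$, then $\av{\one_{\{u(t)\ge\sigma\lambda\}}}_{2R}\ge\sigma$.}

Let $\theta_0=\eps^2$ with $\eps$ small. Let $v\le u$ be the Dirichlet solution in $B_{8R}$ whose datum is the multiple of $u(0)\one_{B_R}$ with $\av{v_0}_R=\eps\lambda$. By \eqref{dir} and \ref{L1}, $A_{8R}(v;[0,s])\le C\eps\lambda$. Lemma~\ref{env}(i) with $a=\lambda$ gives $F_{2R}(v;[0,s])\le C\eps^{1+\nu/2}\lambda$.

Since $\Delta E_{B_{2R}}\le\one_{B_{2R}}$ on $X$, for $t\le s$ we get
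\[
\int E_{B_{2R}}v(t)\,d\mu\ge(c\eps-C\eps^{1+\nu/2})\lambda R^\beta V(R).
\]
After fixing $\eps$ small, this gives $\av{v(t)}_{2R}\ge c\lambda$. Step I gives $v(s)\le C\lambda$ on $B_{2R}$. Both claims follow.

\step{III}{Positivity when the mass persists}
\emph{There is $C_1\ge1$ with the following property. Let $R\ge C_1$ and $t\ge C_1R^\beta\tau(k)$. Let $u$ be a solution on $[0,t]\times B_{8R}$ with $\av{u(s)}_R\ge C_1k$ for all $s\le t$. Then $u(t)\ge k$ on $B_R$.}

By \eqref{lower} there is $\delta\le1/4$ with $\phi(2\delta s)\le\phi(s)/2$ for all $s>0$. We will choose $\eps\le1/2$ small, then $q$ small, then $n$ large. For $0\le i\le n$ put
\[
\lambda_i=q^{i-n}k/\delta,\qquad T_i=R^\beta\max_{[\lambda_n,\lambda_i]}\tau .
\]
Then $qT_i\le T_{i+1}\le T_i$. Take $C_1$ large. Then $T_0\le t/2$, and Step II with $\lambda=\lambda_0/\sigma$ gives $\av{\one_{\{u\ge\lambda_0\}}}_{2R}\ge\sigma$ throughout $[t/2,t]$.

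Let $Q=\log(c_0q^{-m})$. For $i<n$ and $J=[s,s']\subset[t/2,t]$, Lemma~\ref{log} with $r=2R$ gives
\begin{equation}\label{logi}
\frac1{|J|}\int_J\av{\one_{\{u\le\lambda_{i+1}\}}}_{2R}\le\frac CQ\Big(1+\frac{T_i}{|J|}\big(P(s',\lambda_{i+1})-P(s,\lambda_i)\big)_+\Big).
\end{equation}
We claim that for some $i<n$
\begin{equation}\label{cold}
\frac1{T_{i+1}}\int_{t-T_{i+1}}^t\av{\one_{\{u\le\lambda_{i+1}\}}}_{2R}\le2\eps .
\end{equation}
If $T_{i+1}\ge\eps T_i$ for some $i$, take $J=[t-T_{i+1},t]$. The right side of \eqref{logi} is at most $C/(Q\eps)$, which is below $\eps$ for small $q$.

Otherwise take $J_i=[t-T_{i+1},t-T_{i+2}]$ for $0\le i\le n-2$, so that $|J_i|\ge qT_i/2$. The differences $P(t-T_{i+2},\lambda_{i+1})-P(t-T_{i+1},\lambda_i)$ telescope, so one of them is at most $C/(n-1)\le q$. For this $i$ the right side of \eqref{logi} is at most $C/Q\le\eps$. The remaining interval $[t-T_{i+2},t]$ has length less than $\eps T_{i+1}$. This proves \eqref{cold}.

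Choose $\lambda\in[\lambda_n,\lambda_{i+1}]$ with $T_{i+1}=R^\beta\tau(\lambda)$, and let $z=(\lambda-u)_+$. By \eqref{cold} there is $s\in[t-T_{i+1},t-T_{i+1}/2]$ such that $z$ has excess at most $C\eps\lambda$ on $[s,t]\times B(y,R)$ for all $y\in B_R$. At $a=(1-2\delta)\lambda$ the nonlinearity of $z$ satisfies $\gamma(a)\ge\phi(\lambda)/2$. Hence $(t-s)\gamma(a)\ge\lambda R^\beta/4$. For small $\eps$, Corollary~\ref{DG} gives $u(t,y)\ge\delta\lambda\ge k$.

\step{IV}{Two more clocks}
\emph{There are $\eps_1\in(0,1/2)$ and $K_1\ge1$ such that for every $K\ge2$ there are $\Lambda$ and $c_K\in(0,1)$ with the following property. Let $R\ge2$, and let $v$ be a Dirichlet solution in $B(x,R)$ or in $B(x,10R)$ with $v_0\le M$. Suppose that for some $l,s>0$
\begin{equation}\label{flux}
\int_0^s\big(\Phi v(t,x)-K_1\phi(l)\big)dt\ge lR^\beta/K,
\end{equation}
and that one of the following holds:
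\[
\textup{(A)}\ \ M=(1+2\eps_1)l;\qquad\qquad\textup{(B)}\ \ M\le Kl\ \text{ and }\ \phi(M)\le K\phi(l).
\]
Then $\{v<c_Kl\}$ has a $\Lambda$-clock on $[0,s]\times B(x,R/4)$.}

Put $b=\phi(l)$, $U_J=\int_J\Phi v\,dt$ and
\[
\chi(t,\cdot)=\frac{2K}{lR^\beta}\big(U_{[0,t]}-K_1bt\big).
\]
Condition (C1) is \eqref{flux}. By \eqref{dir}, $|\Delta U_J|\le M$ in $B(x,R)$ and $0\le U_J\le CMR^\beta$. So \ref{L4} gives (C2) for large $\Lambda$.

The hypothesis of (C3) on an interval $J$ implies
\begin{equation}\label{UJ}
U_J(y)\ge K_1b|J|+K_2lr^\beta,
\end{equation}
where $K_2=\Lambda/(2K)$ is as large as we wish. By \ref{L4}, every interval $J'$ satisfies
\begin{equation}\label{UJ2}
U_{J'}\ge cU_{J'}(y)-CMr^\beta\qquad\text{on }B(y,2r).
\end{equation}

In case (A), let $s_*=\eps_1lr^\beta/b$. If $|J|\le s_*$, take $J'=J$. Otherwise cut $J$ into equal pieces of length between $s_*/2$ and $s_*$, and let $J'$ be one with $U_{J'}(y)\ge K_1b|J'|$. In both cases $|J'|\le s_*$ and
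\[
U_{J'}(y)\ge\min\{K_2,K_1\eps_1/2\}\,lr^\beta .
\]
If $K_1\eps_1$ and $K_2$ are large, \eqref{UJ2} gives $U_{J'}>b|J'|$ on $B(y,2r)$. By Lemma~\ref{env}(ii), at the right endpoint of $J'$ we have $\int\eta_r(l-v)\,d\mu\le C\eps_1lV(y,r)$. Since $v\le l+2\eps_1l$, this yields $\av{(l-v)_+}_{y,r}\le C\eps_1l$. So $\{v<l/2\}$ has density at most $C\eps_1$ in $B(y,r)$. We fix $\eps_1$ with $C\eps_1\le\eps_0$, and then $K_1$.

In case (B), \eqref{UJ} and \eqref{UJ2} give $U_J\ge2b|J|$ on $B(y,r)$. This requires $K_1$ to be large independently of $K$, and $K_2$ to be large in terms of $K$. Since $\Phi v\le Kb$, we obtain
\[
\frac1{|J|}\int_J\av{\one_{\{v\ge l\}}}_{y,r}\,dt\ge\frac1K,\qquad|J|\ge\frac{K_2lr^\beta}{Kb}.
\]
Define $l'$ by $\phi(l')=e^{-Q}b$, so that $\tau\le e^Ql/b$ on $[l',l]$. By Lemma~\ref{log}, at some time in $J$
\[
\av{\one_{\{v\le l'\}}}_{y,r}\le CKQ^{-1}(1+Ke^Q/K_2).
\]
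This is at most $\eps_0$ if we choose first $Q$ and then $K_2$ large. Finally, $l'\ge c_Kl$ by \eqref{lower}.

\step{V}{Positivity when a high level is fast}
\emph{There is $C_2\ge1$ with the following property. Let $R\ge C_2$, $0<k\le\lambda$ and
\[
C_2R^\beta\tau(\lambda)\le t\le R^\beta\tau(k)/C_2 .
\]
If $u$ is a solution on $[0,t]\times B(x,10R)$ with $\av{u(0)}_R\ge C_2\lambda$, then $u(t,x)\ge k/2$.}

We will choose constants $\eps_2,L,\eps,K$ in this order, and then put $l_1=\lambda/c_K$. For large $C_2$, Step II gives a time $s_0\le CR^\beta\tau(\lambda)$ and a set $S\subset B_{2R}$ of density at least $\sigma$ on which $u(s_0)\ge4L^3l_1$. By \ref{L2}, $\Gr_{B_{10R}}\one_S\ge c_1R^\beta$ on $B_{2R}$, where $c_1$ is independent of the four constants.

We construct a Dirichlet solution below $u$ to which Step IV applies with some $l\ge l_1$. Let $v$ be any Dirichlet solution in $B_\rho$, $\rho\in\{R,10R\}$, with $v_0\le M$. By \eqref{dir}, \ref{L1} and the monotonicity of $\int(v-a)_+d\mu$,
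\begin{equation}\label{decay}
\av{(v(s)-a)_+}_\rho\le\frac{CM^2R^\beta}{s\phi(a)} .
\end{equation}
Call a level $l$ \emph{steep} if $\phi((1+\eps)l)\ge\eps^{-2}\phi(l)$.

\smallskip
\emph{Case 1: for $l=l_1$ or for $l=4Ll_1$, the interval $[l,Ll]$ contains no steep level.} Then (B) holds for $M=Ll$ if $K$ is large in terms of $\eps$ and $L$. Let $v$ be the Dirichlet solution in $B_{10R}$ with datum $M\one_S$. Put $a=\eps_2M$ and $s=\eps_2^{-2}R^\beta\tau(a)$.

By \eqref{decay}, $\av{v(s)}_{10R}\le C\eps_2M$. By \ref{L3} we can fix $\eps_2$ so that $\Gr_{B_{10R}}v(s)\le c_1MR^\beta/3$. By \eqref{lower}, if $L\ge1/\eps_2$ is large, then
\[
K_1s\phi(l)\le\frac{K_1MR^\beta}{\eps_2c_0(\eps_2L)^m}\le c_1MR^\beta/3 .
\]
Now \eqref{dir} gives \eqref{flux}.

\smallskip
\emph{Case 2: there are steep levels $l\in[l_1,Ll_1]$ and $l'\in[4Ll_1,4L^2l_1]$.} We first use $l'$ to fill almost all of $B_R$. Let $v'$ be the Dirichlet solution in $B_{10R}$ with datum $Ll'\one_S$, and let $s'=\eps R^\beta\tau(l')$. By \eqref{decay},
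\begin{equation}\label{top}
\av{(v'(s')-(1+\eps)l')_+}_{10R}\le CL^2\eps l' .
\end{equation}
Hence, by \eqref{dir}, \ref{L1} and \ref{L3}, on $B_{2R}$
\[
\int_0^{s'}\Phi v'\,dt\ge(c_1L-C-C_L\eps^\nu)\,l'R^\beta>s'\phi(l'),
\]
provided that $L$ is large and $\eps$ is small. Lemma~\ref{env}(ii) and \eqref{top} give $\av{(l'-v'(s'))_+}_R\le C_L\eps l'$. So $S'=\{v'(s')\ge l'/2\}\cap B_R$ has density at least $1-C_L\eps$ in $B_R$.

Now let $v$ be the Dirichlet solution in $B_R$ with datum $(1+2\eps_1)l\,\one_{S'}$. This datum lies below $u(s_0+s')$, and (A) holds. Put $s=\eps R^\beta\tau(l)$. If $\eps\le\eps_1$, then on $B_R$
\[
v_0-v(s)\ge\eps_1l-2l\,\one_{B_R\setminus S'}-(v(s)-(1+\eps)l)_+ .
\]
The two subtracted terms are at most $2l$. Their averages are at most $C_L\eps l$, by the bound on $S'$ and by \eqref{decay}. So \eqref{dir}, \ref{L1} and \ref{L3} show that the left side of \eqref{flux} is at least $(c\eps_1-C_L\eps^\nu-K_1\eps)lR^\beta$. Thus \eqref{flux} holds for small $\eps$ and large $K$.

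\smallskip
In both cases all levels used lie in $[\lambda,C\lambda]$. So the construction is complete by a time $CR^\beta\tau(\lambda)\le t$. A time translate of $v$ lies below $u$, and $c_Kl\ge k$. The clock of Step IV, translated and extended constantly in time, is therefore a $\Lambda$-clock for $\{u<k\}$ on $[0,t]\times B_{R/4}$.

The subsolution $z=(k-u)_+$ has $F_{R/4}(z)\le4^\beta t\phi(k)R^{-\beta}\le4^\beta k/C_2$. For large $C_2$, Proposition~\ref{clock} with $M=k$, $a=0$ and $\delta=1/2$ gives $u(t,x)\ge k/2$.

\step{VI}{The lower bound}
Let $k=\phi(1)=1$. Replacing $R$ by $(C_1+C_2)R$ only changes the constants in (ii), so we may assume $R\ge C_1+C_2$. Put $\Theta=10^\beta C_1$, choose $K\ge2$ with $K^\beta\ge4\Theta C_2$, and put $K'=C_2K^\beta$. Let $L$ be a large constant. The constant $C$ in (ii) is chosen last.

Suppose that $\tau(\lambda)\le1/K'$ for some $\lambda\in[1,L]$. Then Step V applies to $B(y,KR)$ for every $y\in B_R$, and it gives $u(t,y)\ge1/2$.

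Otherwise $\phi(a)\le K'a+1$ for $a\in[0,L]$. By Step II, $\av{u(s)}_{2R}\ge\sigma L$ for $s\le\min\{t,s_0\}$, where $s_0=\theta_0R^\beta\tau(L)$. If $s_0<t$, put
\[
\zeta=R^{-\beta}\Gr_{B_{10R}}\one_{B_{2R}},\qquad\Pi(s)=\frac1{V(R)}\int\zeta\,(u(s)\wedge L)\,d\mu .
\]
By \ref{L1} and \ref{L2}, $c\one_{B_{2R}}\le\zeta\le C\one_{B_{10R}}$. So $\Pi(s_0)\ge cL$ by Step II. Since $(L-u)_+$ is a subsolution and $\Delta\zeta\le R^{-\beta}\one_{B_{2R}}$, we have $\Pi'\ge-CK'R^{-\beta}(\Pi+1)$. Hence
\[
\Pi+1\ge cLe^{-4CK'\Theta}\qquad\text{on }[s_0,t].
\]
For large $L$ we conclude that $\av{u(s)}_{10R}\ge C_1$ for all $s\le t$. Step III with radius $10R$ gives $u(t)\ge1$ on $B_R$. This proves (ii). \qed

\bigskip
\noindent\textbf{Proof of Theorem~\ref{thm1}.}
Under (VD) we have $N(G)<\infty$, so $\phi=\id$ satisfies \eqref{index}. It therefore suffices to prove that (a) and (c) are equivalent.

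Assume (c). Let $C,\Theta$ be as in Theorem~\ref{thm2}(ii), and put $T=\Theta(2R)^\beta\tau(k)$. Let $u\ge0$ be a solution on $[0,4T]\times B(x,C'R)$ with $u(t_1,y)\ge C'k$ for some $(t_1,y)\in[T,2T]\times B(x,R)$. Note that $t_1\ge(2R)^\beta\tau(Ck)/C$. If $C'$ is large, Theorem~\ref{thm2}(i) at the level $Ck$ gives a time $t_0\le2T$ with $\av{u(t_0)}_{y,2R}>Ck$. By Theorem~\ref{thm2}(ii), $u\ge k/2$ on $[3T,4T]\times B(y,2R)$. This proves (a), with the stated dependence of the constants.

Now assume (a), with constants $C_H$ and $\Theta$. We prove (c) in four steps, in which constants may depend on $\phi$.

\step{1}{\textup{(EHI)} holds and $m(\phi)>0$}
If $h\ge0$ is harmonic in $B(x,C_HR)$, then $\phi^{-1}(ah)$ is a stationary solution for every $a>0$. So \eqref{H} gives, for every $k>0$,
\begin{equation}\label{stat}
\max_{B(x,R)}h\le\frac{\phi(C_Hk)}{\phi(k/C_H)}\min_{B(x,R)}h .
\end{equation}
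Take $k=1$. Chaining along geodesics, and using \eqref{p0} for small radii, we get (EHI).

The Green function of a large ball, with pole at its center, has unit flux across every sphere inside the ball. So there are a node $x$ and a function $h\ge0$ that is harmonic in $B(x,2C_H)$ and not constant on $B(x,2)$. For this $h$, \eqref{stat} shows that $\inf_k\phi(C_Hk)/\phi(k/C_H)>1$. Hence $m(\phi)>0$.

\step{2}{The lower bound in \textup{(E$_\beta$)}}
Let $T=\Theta R^\beta\tau(k)$, and let $v$ be the Dirichlet solution in $D=B(x,C_HR)$ with constant datum $C_Hk$. We claim that
\begin{equation}\label{persist}
v(t,x)\ge k/C_H\qquad\text{for }0\le t\le2T .
\end{equation}
Let $u$ be a solution in $D$ that equals $C_Hk$ everywhere until time $T$, and whose exterior values then decrease continuously and vanish from time $4T-t$ on. By comparison $u(4T)\le v(t)$, and $u(4T,x)\ge k/C_H$ by \eqref{H}. This proves \eqref{persist}.

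For $k=1$, \eqref{dir} and \eqref{persist} give $C_HE_D(x)\ge2T\phi(1/C_H)$. Since $E_{B_r}(x)\ge1$ always holds, we get $E_{B_r}(x)\ge cr^\beta$ for all $r\ge1$.

\step{3}{\textup{(VD)} and the upper bound in \textup{(E$_\beta$)}}
For finite sets $S\subset D$, let $e_{S,D}$ be $1$ on $S$, $0$ outside $D$ and harmonic in between. Then $\Delta e_{S,D}\ge0$ on $S$. The capacity $\capa(S,D)=\int_S\Delta e_{S,D}\,d\mu$ decreases as $D$ grows. Summation by parts gives
\begin{equation}\label{capup}
\capa(S,D)\min_SE_D\le\mu(D).
\end{equation}
We claim that for $r\ge1$
\begin{equation}\label{caplow}
V(r)\le Cr^\beta\capa(B_r,B_{4r}).
\end{equation}

Let $R=8r$, $k=1$ and $D=B_{C_HR}$. Let $h$ be the multiple of $1-e_{B_r,D}$ whose maximum on the exterior boundary of $B_{4r}$ is $\phi(C_H)$. By the maximum principle, $h\le\phi(C_H)(1-e_{B_r,B_{4r}})$ on $B_{4r}$. Therefore
\[
-\int_D\Delta h\,d\mu\le\phi(C_H)\capa(B_r,B_{4r}).
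\]
Let $u$ be the solution in $D$ with initial and exterior values $\phi^{-1}(h)$. Since $\Delta h\le0$ in $D$, comparison gives $u\ge\phi^{-1}(h)$. By \eqref{H}, $u(4T)\ge1/C_H$ on $B_r$, where $u(0)=0$. The function $\Phi u-h$ is nonnegative and vanishes outside $D$, so $\int_D\Delta(\Phi u-h)\,d\mu\ge0$. Hence
\[
V(r)/C_H\le\int_D(u(4T)-u(0))\,d\mu\le-4T\int_D\Delta h\,d\mu ,
\]
which proves \eqref{caplow}.

Let $r\ge2$ and $D=B_{16r}$. If $x\in S$, then $1=\int_Sg_D(x,\cdot)\Delta e_{S,D}\,d\mu$. For $S=B_r$ the integrand vanishes on $B_{r/2}$. Lemma~\ref{HG}, which uses only (EHI), therefore gives $\capa(B_{4r},D)\le C\capa(B_r,D)$. By \eqref{caplow}, \eqref{capup} and Step 2,
\[
V(4r)\le Cr^\beta\capa(B_{4r},D)\le Cr^\beta\capa(B_r,B_{2r})\le CV(2r).
\]
Together with \eqref{p0} for small radii, this is (VD).

Now \eqref{capup}, \eqref{caplow} and (VD) give $\min_{B_r}E_{B_{4r}}\le Cr^\beta$. The function $E_{B_{4r}}-E_{B_{2r}}$ is nonnegative and harmonic in $B_{2r}$. By (EHI), $E_{B_{4r}}(x)\le E_{B_{2r}}(x)+Cr^\beta$. Summing over dyadic radii, and using \eqref{p0} for bounded radii, completes the proof of (E$_\beta$).

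\step{4}{The index condition}
Write $N=N(G)$ and suppose that $m(\phi)\le1-\beta/N$. Fix a large integer $n$. There are $x\in X$, $r\ge1$ and $k>0$ such that, with $k_j=2^{-jN}k$,
\begin{equation}\label{sel}
V(x,2^jr)\ge2^{jN-1}V(x,r),\qquad\tau(k_j)\le2^{1-j\beta}\tau(k)\qquad(1\le j\le n).
\end{equation}
Indeed, suppose that for every $(x,r)$ the first inequality fails for some $j\le n$. Iterating, we get $V(x,2^ir)\le2^{i(N-1/n)}V(x,r)$ along a sequence of integers $i$ with gaps at most $n$. Then $N(G)\le N-1/n$, which is false. In the same way, if no $k$ satisfied the second set of inequalities, we would get $m(\phi)\ge1-(\beta-1/n)/N$, contrary to our assumption.

Let $u$ be the Dirichlet solution in $B(x,2^nC_Hr)$ with datum $C_Hk\one_{B(x,2C_Hr)}$, and put $t=8\Theta r^\beta\tau(k)$. By \eqref{persist} with $R=2r$ and comparison, $u(\cdot,x)\ge k/C_H$ on $[0,t]$. We have $k/C_H\ge C_Hk_j$ for $j\ge j_0$, where $j_0\ge1$ does not depend on $n$. By \eqref{sel}, the times $T_j=\Theta(2^jr)^\beta\tau(k_j)$ satisfy $4T_j\le t$. So \eqref{H} on $[t-4T_j,t]$ gives
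\[
u(t)\ge k_j/C_H\quad\text{on }B(x,2^jr)\qquad(j_0\le j\le n).
\]
The levels $k_j$ decrease geometrically. Hence, by \eqref{sel},
\[
C_HkV(x,2C_Hr)\ge\int u(t)\,d\mu\ge c\sum_{j=j_0}^nk_jV(x,2^jr)\ge c(n-j_0)\,kV(x,r).
\]
For large $n$ this contradicts (VD). Together with Step 1, this proves \eqref{index}. \qed

\subsection{Applications}
The first application gives the exact size of the solutions constructed in \cite{BSW}.

\begin{corollary}
Assume $\mathrm H(\phi,\beta)$, and let $C,\Theta$ be as in Theorem~\ref{thm2}\textup{(ii)}. Let $u$ be the mild solution of \cite{BSW} with nonzero datum $0\le u_0\in\ell^1(X,\mu)$ and no forcing term. Suppose that $B(x,R)$, $R\ge1$, carries at least half of the mass of $u_0$. Put
\[
k=\frac{\|u_0\|_1}{2CV(x,R)},\qquad T=\Theta R^\beta\tau(k).
\]
Then $k/2\le u\le C'k$ on $[T,4T]\times B(x,R)$, with $C'$ independent of $u_0$, $x$ and $R$.
\end{corollary}

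\begin{proof}
The graph is locally finite, so we can pass to the limit at each node in the implicit Euler scheme. Thus $u$ is a solution on every finite set. By \cite[Theorem 2]{BSW}, $u\ge0$ and $\|u(t)\|_1\le\|u_0\|_1$. The lower bound is Theorem~\ref{thm2}(ii). The upper bound is Theorem~\ref{thm2}(i) at the level $2Ck$ on the balls $B(y,2R)$, $y\in B(x,R)$.
\end{proof}

The second application concerns the Euclidean equation.

\begin{corollary}\label{cor:Rn}
Let $\phi$ satisfy \eqref{lower} with $m>(1-2/n)_+$. There are $C,\Theta>0$, depending only on $n,c_0,m$, with the following property. Let $u$ be the bounded integrable distributional solution of $\partial_tu=\sum_i\partial_i^2\phi(u)$ on $\R^n$ with datum $0\le u_0\in L^1\cap L^\infty$. Let $B$ be an open ball of radius $R>0$ for the norm $\sum_i|x_i|$, let $k>0$, and put $T=\Theta R^2\tau(k)$. If $u>Ck$ on a subset of $[T,2T]\times B$ of positive measure, then $u\ge k/C$ almost everywhere on $[3T,4T]\times B$.
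\end{corollary}

\begin{proof}
Let $u_h$ be the mild solution for the finite difference Laplacian on $h\Z^n$, with the cell averages of $u_0$ as datum. By \cite{DEJ}, for every continuous nondecreasing $\phi$, the implicit finite difference scheme converges to $u$ in $C([0,4T];L^1_{\rm loc})$ as the mesh and the time step tend to zero. Choosing the time step small in terms of $h$, we see that $u_h\to u$, almost everywhere along a subsequence.

After the time change $t\mapsto2nt/h^2$, $u_h$ solves the \eqref{GPME} on $\Z^n$. Theorem~\ref{thm1} with radius $R/h$ gives \eqref{H} for $u_h$ with constants independent of $h$. We conclude by letting $h\to0$.
\end{proof}

\appendix
\section{Auxiliary results}\label{app}

The arguments in this appendix are standard. The first lemma and its proof are known; see \cite{GT,Bar}.

\begin{lemma}\label{HG}
Assume \textup{(EHI)}. If $1\le r\le R\le Kr$ and $D\supset B(x,2R)$ is finite, then
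\[
\max_{X\setminus B(x,r)}g_D(x,\cdot)\le C_K\min_{B(x,R)}g_D(x,\cdot).
\]
\end{lemma}

\begin{proof}
For bounded $R$ this follows from \eqref{p0}, since $g_D(x,\cdot)$ is superharmonic in $D$ and largest at $x$. Let $R$ be large. By the maximum principle it suffices to compare the values at nodes $y,y'$ with $d(x,y)=n:=\lceil r\rceil$ and $d(x,y')=\lceil R\rceil$. Chaining (EHI) along a geodesic from $y'$ towards $x$, we may assume $d(x,y')=n$.

If $d(y,y')\le n/2$, chain along a geodesic from $y$ to $y'$. Otherwise a geodesic from $x$ to $y'$ stays at distance at least $n/4$ from $y$, and the same holds with $y$ and $y'$ exchanged. Chaining along these geodesics shows that $g_D(x,y)$ and $g_D(x,y')$ are both comparable to $g_D(y,y')$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lin}]
\ref{L1} follows from (E$_\beta$), the monotonicity of $E_D$ in $D$ and the symmetry of $g_D$.

\ref{L2} For bounded $r$ use \eqref{p0}. Otherwise let $y\in B_r$ and $D=B(y,4r)$, and fix $\eps$ small. By (E$_\beta$), the function $g_D(y,\cdot)-g_{B(y,\eps r)}(y,\cdot)$ has integral at least $cr^\beta$. It is harmonic in $B(y,\eps r)$, so $g_D(y,\cdot)\ge cr^\beta/V(r)$ somewhere outside that ball. Apply Lemma~\ref{HG} with $R=2r$.

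\ref{L3} Let $y\in B_R$ and $1\le\rho\le2R$. The maximum principle, Lemma~\ref{HG} and (E$_\beta$) give
\[
g_{B(y,2\rho)}(y,\cdot)-g_{B(y,\rho)}(y,\cdot)\le C\min_{B(y,\rho)}g_{B(y,2\rho)}(y,\cdot)\le\frac{C\rho^\beta}{V(y,\rho)}\le\frac{C\rho^\beta(R/\rho)^N}{V(R)}.
\]
Sum over $\rho=2^jr$, using $N>\beta$, and add $\Gr_{B(y,r)}h\le CMr^\beta$. For the second claim let $\eps\le1$ and take $r=\eps^{1/N}R$. If this number is less than $1$, take $r=1$ instead and use that $h\le CR^N\eps M\le C\eps^\nu MR^\beta$ on $B_R$.

\ref{L4} The function $h-\Gr_{B_{2r}}\Delta h$ is nonnegative, harmonic in $B_{2r}$ and within $CMr^\beta$ of $h$. So (EHI) gives the first claim. The same decomposition gives some $q<1$ with
\[
\operatorname{osc}_{B(y,\rho)}h\le q\operatorname{osc}_{B(y,3\rho)}h+CM\rho^\beta\qquad(y\in B_{r/2},\ 1\le\rho\le r/6).
\]
Iteration gives the second claim.

\ref{L5} Let $\rho=C\sigma^{1/N}r$, with $C$ so large that $V(y,\rho)\ge2\sigma V(2r)$ for all $y\in B_r$. Choose $\sigma_0$ so that $\rho\le r/2$. Then $h$ vanishes on at least half of each ball $B(y,\rho)$. If $\rho\le1$, this means that $h=0$ on $B_r$. Otherwise \eqref{PI} bounds $\av{h^2}_{y,\rho}$ by $C\rho^\beta$ times the normalized energy on $B(y,2\rho)$. Sum over a cover of $B_r$ by such balls whose doubles have bounded overlap.

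\ref{L6} These functions play the role of the Laplacian cut-offs of \cite{BS}. For $r<6$ take $\one_{B_r}$. For $r\ge6$ let $\omega=Kr^{-\beta}$. Let $\eta$ be the infimum of all $h\colon X\to[0,1]$ with $h=1$ on $B_r$ and $\Delta h\ge-\omega$. Then $\eta$ itself belongs to this class.

Let $D=B(y,\rho)$, $\rho\ge1$, be disjoint from $B_r$. Suppose that $\eta\le S$ on $B(y,\rho+1)$, where $S\le\omega E_D(y)$. Replacing $\eta$ on $D$ by $\min\{\eta,S(1-E_D/\max E_D)\}$ gives another member of the class. By minimality and \ref{L1}, $\eta(y)\le qS$ with a fixed $q<1$. If $\rho=1$, we even get $\eta(y)=0$.

Apply this with $S=q^j$ and $\rho_j=C(q^j/\omega)^{1/\beta}$ as long as $q^j>\omega$. For large $K$ we have $\sum_j(\rho_j+1)\le r/2$. So $\eta\le\omega$ outside $B_{3r/2}$, and then $\eta=0$ outside $B_{3r/2+2}$. Thus $\eta$ and $\Delta\eta$ vanish outside $B_{2r}$. The bound on $\int|\Delta\eta|\,d\mu$ follows from $\int\Delta\eta\,d\mu=0$.
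\end{proof}

\end{document}
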